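\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

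\title[Transport of Gaussian measures: an elementary proof]{An elementary approach to the transport of Gaussian measures for the 1d quintic nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the defocusing quintic nonlinear Schr\"odinger equation on the circle, with Gaussian data of covariance $(1-\Delta)^{-s}$, $s>\frac32$. Knezevitch proved that the law of the solution has an explicit continuous density with respect to the law of the data, that the densities of the truncated equations converge to it uniformly on compact sets, and that the convergence holds in every $L^p$ after an energy cutoff. We give a short proof of these results. They follow from one six-linear inequality, obtained by Cauchy--Schwarz from a pointwise bound on its symbol, and from the Laplace transform of a Gaussian. No Strichartz estimate, dyadic decomposition, Wiener chaos estimate, variational formula or weighted measure is used.
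\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper belongs to the study, begun by Tzvetkov in \cite{Tz}, of the way Hamiltonian PDEs transport Gaussian measures. Our equation is
\begin{equation}\label{NLS}
 i\p_t u+\p_x^2u=|u|^4u,\qquad (t,x)\in\R\times\T,
\end{equation}
where $\T=\R/2\pi\Z$ carries its normalized Lebesgue measure. Its Hamiltonian is
\[
 H(u)=\frac12\int_\T|\p_xu|^2+\frac16\int_\T|u|^6 .
\]

\subsection{Setting of the problem}
We write $u=\sum_k u_ke^{ikx}$, $\jb k=(1+k^2)^{1/2}$ and $\norm u_{H^r}^2=\sum_k\jb k^{2r}|u_k|^2$. Fix $s>\frac32$ and a weight $w:\Z\to(0,\infty)$ such that
\begin{equation}\label{weight}
 w(k)\sim\jb k^{2s},\qquad |w(k)-w(l)|\lesssim\jb k^{2s-2}\,|k^2-l^2|\quad\text{for }|l|\le|k|.
\end{equation}
In particular $w$ is even. Set $\norm u_w^2=\sum_kw(k)|u_k|^2$. Let $\mu_s$ be the Gaussian measure under which the coefficients $u_k$ are independent, with densities $\frac{w(k)}{2\pi}e^{-w(k)|z|^2/2}$ on $\C$. It is a probability measure on $H^\sigma=H^\sigma(\T)$ for every $\sigma<s-\frac12$.

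The weight is there only to cover the usual normalizations at once. The choice $w(k)=2\jb k^{2s}$ gives the law of $\sum_k g_k\jb k^{-s}e^{ikx}$, with $g_k$ independent standard complex Gaussians. The choices $\jb k^{2s}$ and $1+|k|^{2s}$ give the two versions of the $H^s$ norm used in \cite{K1}. All three satisfy \eqref{weight}, by the mean value theorem.

Throughout the paper we fix $\sigma$ with
\begin{equation}\label{sigma}
 \max\Big(s-1,\ \frac s2+\frac14\Big)<\sigma<s-\frac12 .
\end{equation}
This interval is non-empty exactly when $s>\frac32$, and it forces $\sigma>1$. Hence \eqref{NLS} has a global flow $\Phi(t)$ on $H^\sigma$, and we may compare $\mu_s$ with its push-forward $\Phi(t)_\#\mu_s$.

\subsection{Formal computation and main results}
Formally $\mu_s$ is a multiple of $e^{-\frac12\norm u_w^2}du$ and the flow preserves $du$. One thus expects $\Phi(t)_\#\mu_s$ to have the density
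\[
 \exp\Big(-\tfrac12\big(\norm{\Phi(-t)u}_w^2-\norm u_w^2\big)\Big).
\]
Both norms are almost surely infinite, so the difference needs a definition. Let $\Pi_N$ be the projector on the frequencies $|k|\le N$, and let $\Phi_N(t)$ be the flow of
\begin{equation}\label{NLSN}
 i\p_tu+\p_x^2u=F_N(u),\qquad F_N(u):=\Pi_N\big(|\Pi_Nu|^4\Pi_Nu\big).
\end{equation}
We let $N$ range over the compact space $\Nb=\N\cup\{\infty\}$, with $\Pi_\infty=\mathrm{Id}$, and we usually omit the index $\infty$. A normal form reduction expresses the difference of the truncated norms through two functionals $R_{s,N}$ and $Q_{s,N}$, given in Definition~\ref{def RQ}. They make sense for $N=\infty$ as well, and we set
\begin{equation}\label{G}
 G_{s,N}(t,u):=\exp\Big(R_{s,N}(\Phi_N(-t)u)-R_{s,N}(u)-\int_0^{-t}Q_{s,N}(\Phi_N(\tau)u)\,d\tau\Big).
\end{equation}
The following result is Theorem 1.1 of Knezevitch \cite{K1}, with an explicit range for $\sigma$.

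\begin{thm}\label{thm1}
Let $s>\frac32$ and let $\sigma$ satisfy \eqref{sigma}. For every $N\in\Nb$, the function $G_{s,N}$ is well defined and continuous on $\R\times H^\sigma$, and
\begin{equation}\label{transport}
 \Phi_N(t)_\#\mu_s=G_{s,N}(t,\cdot)\,\mu_s\qquad\text{for all }t\in\R .
\end{equation}
For finite $N$, we also have
\begin{equation}\label{GN}
 G_{s,N}(t,u)=\exp\Big(-\tfrac12\big(\norm{\Pi_N\Phi_N(-t)u}_w^2-\norm{\Pi_Nu}_w^2\big)\Big).
\end{equation}
Finally, $G_{s,N}\to G_s$ uniformly on compact subsets of $\R\times H^\sigma$ as $N\to\infty$.
\end{thm}

\begin{cor}
For every $s>\frac32$ and $t\in\R$, the measures $\Phi(t)_\#\mu_s$ and $\mu_s$ are equivalent.
\end{cor}

The second result concerns integrability. The flow $\Phi_N$ conserves
\[
 \cC_N(u):=\tfrac12\norm u_{H^1}^2+\tfrac16\norm{\Pi_Nu}_{L^6}^6 ,
\]
and for $R>0$ we put $\mu_{s,R,N}:=\one_{\{\cC_N\le R\}}\,\mu_s$. Thus $\cC=\frac12\norm\cdot_{L^2}^2+H$ and $\mu_{s,R}=\one_{\{\cC\le R\}}\,\mu_s$.

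\begin{thm}\label{thm2}
Let $s>\frac32$, $R>0$ and $1\le p<\infty$. Then $\Phi_N(t)_\#\mu_{s,R,N}=G_{s,N}(t,\cdot)\,\mu_{s,R,N}$ for all $N\in\Nb$ and $t\in\R$. Moreover, for every $T>0$,
\begin{equation}\label{maximal}
 \int_{\{\norm u_{H^1}^2\le2R\}}\ \sup_{N\in\Nb,\ |t|\le T}G_{s,N}(t,u)^p\,d\mu_s(u)<\infty .
\end{equation}
In particular $G_{s,N}(t,\cdot)$ and $G_s(t,\cdot)$ belong to $L^p(\mu_{s,R})$, and $G_{s,N}(t,\cdot)\to G_s(t,\cdot)$ in $L^p(\mu_{s,R})$.
\end{thm}

This is Theorem 1.3 of \cite{K1}, with the suprema now inside the integral and with a necessary correction to the cutoff for finite $N$ (Remark~\ref{rem cutoff}).

Quasi-invariance for \eqref{NLS} was obtained for even integers $s\ge2$ by Planchon, Tzvetkov and Visciglia \cite{PTV1}, and for all $s>\frac32$ in \cite{K1}. The latter paper adapts the normal form of Sun and Tzvetkov \cite{ST} and, like Debussche and Tsutsumi \cite{DT}, works with the density itself. Its first theorem rests on Bourgain's $L^6$ Strichartz estimate and on a dyadic analysis of six-linear and ten-linear sums. Its second theorem requires in addition weighted measures, conditional Wiener chaos estimates and a differential inequality for the measure of transported sets. Knezevitch later reached lower regularities with the Bou\'e--Dupuis formula: quasi-invariance for $s>\frac9{10}$ in \cite{K2}, and $L^p$ bounds for some $s\le\frac32$ in \cite{K3}. We say nothing about $s\le\frac32$.

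We keep the normal form of \cite{ST,K1} and replace the analysis that follows it. Three observations allow this.
\begin{enumerate}
\item The symbol of the normal form is bounded by $\jb{k_{(1)}}^{2s-2}\jb{k_{(4)}}^2$, where $k_{(j)}$ denotes the $j$-th largest frequency in absolute value. With the fourth frequency in place of the third, Cauchy--Schwarz alone covers the whole range $s>\frac32$.
\item The ten-linear part of $Q_{s,N}$ is the six-linear form defining $R_{s,N}$, evaluated with one argument equal to $F_N(u)$. It needs no estimate of its own.
\item On a ball of $H^1$, the same estimate gives $|\log G_{s,N}|\lesssim L^{2s-3}$ whenever $\norm u_{H^\sigma}\lesssim L^{\sigma-1}$. The latter condition fails with probability $O(e^{-cL^{2s-2}})$. Theorem~\ref{thm2} follows because $2s-3<2s-2$.
\end{enumerate}

The symbol bound in (1) is not new in substance. It combines the estimate with $k_{(3)}$ from \cite[Lemma 4.1]{ST} and \cite{K1} with a variant of the lower bound on the resonant function in \cite[Lemma 6.1]{K2}. Bounds of this type on nearly resonant frequencies go back to Bourgain \cite{B04} and Colliander, Kwon and Oh \cite{CKO}. We prove what we need in Lemma~\ref{lem symbol}. As for (3), $L^p$ bounds were deduced from pointwise bounds for the generalized KdV equation in \cite{PTV2}. There the bound is subquadratic in the $H^\sigma$ norm. Ours is superquadratic, and we compensate by using the cutoff to improve the Gaussian tail, as in Bourgain's construction of focusing Gibbs measures \cite{B94}.

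\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec nf} contains the normal form reduction. In Section~\ref{sec det} we state the six-linear estimate and derive the properties of $R_{s,N}$, $Q_{s,N}$ and $G_{s,N}$. Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~\ref{sec transport} and~\ref{sec Lp}, and the six-linear estimate in Section~\ref{sec proof}. Appendix~\ref{app} proves the standard facts on the flows. Implicit constants may depend on $s$, $\sigma$ and $w$, but never on $N$ or on the parameter $L$ introduced below.

\subsection{Further remarks}

\begin{rem}\label{rem cutoff}
In the arXiv version of \cite{K1}, the transport identity of Theorem~\ref{thm2} is written with $\mu_{s,R}$ for finite $N$ too. This form of the identity is false, because $\Phi_N$ does not conserve $\cC$. Indeed, take $u=\lambda e^{imx}(1+2\cos x)$ with $m>N+1$ and $\lambda>0$. Then $\Phi_N(\tau)u=e^{i\tau\p_x^2}u$, and
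\[
 \norm{\Phi_N(\tau)u}_{L^6}^6=\lambda^6\int_\T(1+4\cos^2y+4\cos\tau\cos y)^3\,dy=\lambda^6(\alpha+\beta\cos^2\tau)
\]
with $\alpha,\beta>0$. Choosing $\lambda$ suitably, we see that for $t\notin\pi\Z$ the open set $\{\cC\circ\Phi_N(-t)<R<\cC\}$ is non-empty. As $\mu_s$ has full support, \eqref{transport} shows that $\Phi_N(t)_\#\mu_{s,R}$ charges this set, whereas $\mu_{s,R}$ does not. The identity for $N=\infty$ and the $L^p(\mu_{s,R})$ statements of \cite{K1} are unaffected.
\end{rem}

\section{Normal form reduction and modified energy}\label{sec nf}

\subsection{The truncated flows}
For finite $N$, let $E_N$ be the range of $\Pi_N$ and $\Pi_N^\perp=\mathrm{Id}-\Pi_N$. The following standard facts are proved in Appendix~\ref{app}.

\begin{prop}\label{prop flow}
\leavevmode
\begin{enumerate}
\item[(i)] The maps $(N,u)\mapsto\Pi_Nu$ and $(N,u)\mapsto F_N(u)$ are continuous from $\Nb\times H^\sigma$ to $H^\sigma$, and $\norm{F_N(u)}_{H^r}\lesssim\norm u_{H^1}^4\norm u_{H^r}$ for $r\in\{1,\sigma\}$.
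\item[(ii)] Equation \eqref{NLSN} has a global flow on $H^\sigma$, which conserves $\cC_N$. The map $(N,t,u)\mapsto\Phi_N(t)u$ is continuous from $\Nb\times\R\times H^\sigma$ to $H^\sigma$.
\item[(iii)] If $\norm u_{H^1}\le A$, then $\norm{\Phi_N(t)u}_{H^1}\le C_A$ and $\norm{\Phi_N(t)u}_{H^\sigma}\le e^{C_A|t|}\norm u_{H^\sigma}$.
\item[(iv)] For finite $N$, we have $\Phi_N(t)u=\widetilde\Phi_N(t)\Pi_Nu+e^{it\p_x^2}\Pi_N^\perp u$, where $\widetilde\Phi_N(t)$ is a bijection of $E_N$ preserving the Lebesgue measure.
\end{enumerate}
\end{prop}

\subsection{The modified energy}
Let $\Gamma=\{\vec k\in\Z^6: k_1-k_2+k_3-k_4+k_5-k_6=0\}$. On $\Gamma$, define
\[
 \Omega(\vec k)=\sum_{j=1}^6(-1)^{j-1}k_j^2,\qquad \psi(\vec k)=\sum_{j=1}^6(-1)^{j-1}w(k_j).
\]
Consider the two forms
\begin{align*}
 \cT(f^{(1)},\dots,f^{(6)})&=\sum_{\Gamma,\ \Omega=0}\psi(\vec k)\,f^{(1)}_{k_1}\overline{f^{(2)}_{k_2}}\cdots f^{(5)}_{k_5}\overline{f^{(6)}_{k_6}},\\
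 \cR(f^{(1)},\dots,f^{(6)})&=\sum_{\Gamma,\ \Omega\ne0}\frac{\psi(\vec k)}{\Omega(\vec k)}\,f^{(1)}_{k_1}\overline{f^{(2)}_{k_2}}\cdots f^{(5)}_{k_5}\overline{f^{(6)}_{k_6}}.
\end{align*}
We will see in Section~\ref{sec det} that these series converge absolutely on $(H^\sigma)^6$.

\begin{defn}\label{def RQ}
For $N\in\Nb$ and $u\in H^\sigma$, write $v=\Pi_Nu$ and $F=F_N(u)$, and set
\begin{align*}
 R_{s,N}(u)&=\tfrac16\Re\cR(v,\dots,v),\\
 Q_{s,N}(u)&=-\tfrac16\Im\cT(v,\dots,v)+\tfrac12\Im\cR(F,v,\dots,v)-\tfrac12\Im\cR(v,F,v,\dots,v).
\end{align*}
\end{defn}

For $w(k)=1+|k|^{2s}$, expanding $F$ in Fourier series gives the functionals of \cite[Section 2]{K1}.

\begin{lem}\label{lem nf}
For finite $N$ and $u\in H^\sigma$,
\[
 \frac d{dt}\Big(\tfrac12\norm{\Pi_N\Phi_N(t)u}_w^2+R_{s,N}(\Phi_N(t)u)\Big)=Q_{s,N}(\Phi_N(t)u).
\]
\end{lem}

\begin{proof}
Let $v=\Pi_N\Phi_N(t)u$, $F=F_N(v)$ and $V=v_{k_1}\overline{v_{k_2}}\cdots v_{k_5}\overline{v_{k_6}}$. All the sums below are finite. Since $\p_tv_k=-ik^2v_k-iF_k$,
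\[
 \frac d{dt}\,\tfrac12\norm v_w^2=\Im\sum_kw(k)F_k\overline{v_k}=\Im\sum_\Gamma w(k_6)V=-\frac16\Im\sum_\Gamma\psi V .
\]
The last equality holds because permuting $k_2,k_4,k_6$ leaves $V$ unchanged, while exchanging $(k_1,k_3,k_5)$ with $(k_2,k_4,k_6)$ conjugates it.

Next, the linear part of the equation contributes $-i\Omega V$ to $\p_tV$. Moreover $\cR$ is linear and symmetric in its odd arguments, and antilinear and symmetric in its even ones. Therefore
\[
 \frac d{dt}R_{s,N}(v)=\frac16\Im\sum_{\Gamma,\ \Omega\ne0}\psi V+\tfrac12\Im\cR(F,v,\dots,v)-\tfrac12\Im\cR(v,F,v,\dots,v).
\]
Adding the two identities proves the lemma.
\end{proof}

\section{Deterministic properties of the energy functionals}\label{sec det}

For $L\ge1$, we equip $H^\sigma$ with the equivalent norm
\[
 \norm f_{(L)}:=\norm f_{H^1}+L^{1-\sigma}\norm f_{H^\sigma}.
\]
Theorem~\ref{thm1} uses only the case $L=1$. The dependence on $L$ serves for Theorem~\ref{thm2}. Here is our main estimate, whose proof is given in Section~\ref{sec proof}.

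\begin{prop}\label{prop main}
For all $L\ge1$ and $f^{(1)},\dots,f^{(6)}\in H^\sigma$,
\[
 \sum_{\vec k\in\Gamma}\frac{|\psi(\vec k)|}{1+|\Omega(\vec k)|}\prod_{j=1}^6\big|f^{(j)}_{k_j}\big|\lesssim L^{2s-3}\prod_{j=1}^6\norm{f^{(j)}}_{(L)} .
\]
\end{prop}

\begin{cor}\label{cor G}
The functions $(N,u)\mapsto R_{s,N}(u)$ and $(N,u)\mapsto Q_{s,N}(u)$ are well defined and continuous on $\Nb\times H^\sigma$. The function $(N,t,u)\mapsto G_{s,N}(t,u)$ is continuous on $\Nb\times\R\times H^\sigma$. For all $A,T>0$, $L\ge1$ and $N\in\Nb$,
\begin{equation}\label{pointwise}
 |\log G_{s,N}(t,u)|\le C_{A,T}\,L^{2s-3}\qquad\text{whenever }\norm u_{(L)}\le A\text{ and }|t|\le T .
\end{equation}
\end{cor}

\begin{proof}
The symbols of $\cT$ and $\cR$ are bounded by $2|\psi|/(1+|\Omega|)$. By Proposition~\ref{prop main}, both series converge absolutely and define bounded real-multilinear forms on $(H^\sigma)^6$. The continuity statements then follow by composition from Proposition~\ref{prop flow}(i) and (ii).

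Proposition~\ref{prop flow}(i) also gives $\norm{F_N(u)}_{(L)}\lesssim\norm u_{(L)}^5$, so that
\[
 |R_{s,N}(u)|+|Q_{s,N}(u)|\lesssim L^{2s-3}\big(1+\norm u_{(L)}\big)^{10}.
\]
If $\norm u_{(L)}\le A$ and $|\tau|\le T$, then $\norm{\Phi_N(\tau)u}_{(L)}\le C_A+e^{C_AT}A$ by Proposition~\ref{prop flow}(iii). Inserting these two bounds in \eqref{G} gives \eqref{pointwise}.
\end{proof}

The ten-linear series obtained by expanding $F$ in $Q_{s,N}$ converge absolutely as well. To see this, apply Proposition~\ref{prop main} to the function $\sum_k|u_k|e^{ikx}$, which has the same norms as $u$, and to its image under $F_N$.

\section{Transport of Gaussian measures under the flows}\label{sec transport}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Corollary~\ref{cor G} gives the continuity of $G_{s,N}$. It also gives the uniform convergence: if $K\subset\R\times H^\sigma$ is compact, then $(N,t,u)\mapsto G_{s,N}(t,u)$ is uniformly continuous on the compact metrizable space $\Nb\times K$.

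\smallskip
\noindent\emph{Step 1: finite $N$.} Integrating Lemma~\ref{lem nf} from $0$ to $-t$ gives \eqref{GN}. Let $\nu_N$ be the product of the Lebesgue measure on $E_N$ and of the law of $\Pi_N^\perp u$ under $\mu_s$. Then
\[
 \mu_s=Z_N^{-1}e^{-\frac12\norm{\Pi_Nu}_w^2}\,\nu_N
\]
for a constant $Z_N>0$. The law of $\Pi_N^\perp u$ is invariant under $e^{it\p_x^2}$, since the coefficients $u_k$ are independent with rotation invariant laws. By Proposition~\ref{prop flow}(iv), $\Phi_N(t)$ therefore preserves $\nu_N$. Consequently
\[
 \Phi_N(t)_\#\mu_s=Z_N^{-1}e^{-\frac12\norm{\Pi_N\Phi_N(-t)u}_w^2}\,\nu_N=G_{s,N}(t,\cdot)\,\mu_s .
\]

\smallskip
\noindent\emph{Step 2: $N=\infty$.} Let $\varphi$ be a bounded continuous function on $H^\sigma$ with bounded support. By Step 1, for finite $N$,
\[
 \int\varphi(\Phi_N(t)u)\,d\mu_s(u)=\int\varphi(u)\,G_{s,N}(t,u)\,d\mu_s(u).
\]
Both integrands converge pointwise as $N\to\infty$. Both are bounded uniformly in $N$ and $u$, the second by \eqref{pointwise} with $L=1$. By dominated convergence, the identity holds for $N=\infty$.

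The indicator of a bounded open set $U$ is the increasing limit of the admissible functions $\min(1,n\operatorname{dist}(\cdot,U^c))$. Hence $\Phi(t)_\#\mu_s$ and $G_s(t,\cdot)\,\mu_s$ take the same finite values on bounded open sets. These sets are stable under finite intersections, generate the Borel $\sigma$-algebra and include balls exhausting $H^\sigma$. The two measures are thus equal.
\end{proof}

\section{Integrability and convergence of the densities in \texorpdfstring{$L^p$}{Lp}}\label{sec Lp}

The only probabilistic estimate of the paper is the following.

\begin{lem}\label{lem tail}
There are $C,c>0$ such that, for every integer $L\ge1$,
\[
 \mu_s\big(\norm{\Pi_L^\perp u}_{H^\sigma}>L^{\sigma-1}\big)\le Ce^{-cL^{2s-2}} .
\]
\end{lem}

\begin{proof}
Let $a=c_0L^{2s-2\sigma}$ and $x_k=2a\jb k^{2\sigma}/w(k)$. By \eqref{weight}, we can fix $c_0>0$, independent of $L$, so that $x_k\le\frac12(L/\jb k)^{2s-2\sigma}$ for all $k$. Then $x_k\le\frac12$ for $|k|>L$, and $\sum_{|k|>L}x_k\lesssim L$ because $2s-2\sigma>1$. The variables $|u_k|^2$ are independent and exponentially distributed with means $2/w(k)$. Hence
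\[
 \int e^{a\norm{\Pi_L^\perp u}_{H^\sigma}^2}\,d\mu_s=\prod_{|k|>L}\frac1{1-x_k}\le\exp\Big(2\sum_{|k|>L}x_k\Big)\le e^{C_0L}.
\]
By Markov's inequality, the probability in the statement is at most $\exp(C_0L-c_0L^{2s-2})$. This suffices since $2s-2>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The transport identity follows from \eqref{transport} and the conservation of $\cC_N$.

For $u\in H^\sigma$, let $\ell(u)$ be the least integer $L\ge1$ such that $\norm{\Pi_L^\perp u}_{H^\sigma}\le L^{\sigma-1}$. Suppose that $\norm u_{H^1}^2\le2R$ and $\ell(u)=L$. Then
\[
 \norm u_{H^\sigma}\le\jb L^{\sigma-1}\sqrt{2R}+L^{\sigma-1},
\]
so $\norm u_{(L)}\le A$ for a constant $A$ independent of $L$ and $u$. By \eqref{pointwise}, the integrand of \eqref{maximal} at $u$ is at most $\exp(pC_{A,T}L^{2s-3})$. On the other hand, Lemma~\ref{lem tail} applied to $L-1$ gives $\mu_s(\ell=L)\lesssim e^{-c(L-1)^{2s-2}}$, a bound which is trivial for $L=1$. The integral in \eqref{maximal} is therefore at most a constant times
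\[
 \sum_{L\ge1}\exp\big(pC_{A,T}L^{2s-3}-c(L-1)^{2s-2}\big)<\infty .
\]
Finally, $\{\cC\le R\}\subset\{\norm u_{H^1}^2\le2R\}$ and $G_{s,N}(t,\cdot)\to G_s(t,\cdot)$ pointwise. The remaining assertions follow from \eqref{maximal} and dominated convergence.
\end{proof}

\section{Proof of the six-linear estimate}\label{sec proof}

\subsection{The symbol}

\begin{lem}\label{lem symbol}
Let $n_1,\dots,n_6$ be integers with $|n_1|\ge\dots\ge|n_6|$ and $n_1+\dots+n_6=0$. Let $\eps_1,\dots,\eps_6\in\{\pm1\}$, and put $\Omega=\sum_j\eps_jn_j^2$ and $\psi=\sum_j\eps_jw(n_j)$. Then
\[
 |\psi|\lesssim\jb{n_1}^{2s-2}\big(|\Omega|+\jb{n_4}^2\big).
\]
\end{lem}

\begin{proof}
Using the first condition in \eqref{weight} if $\eps_1=\eps_2$, and the second one otherwise, we get
\[
 |\eps_1w(n_1)+\eps_2w(n_2)|\lesssim\jb{n_1}^{2s-2}\big(1+|\eps_1n_1^2+\eps_2n_2^2|\big)\le\jb{n_1}^{2s-2}\big(1+|\Omega|+4n_3^2\big).
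\]
Also $w(n_j)\lesssim\jb{n_1}^{2s-2}\jb{n_3}^2$ for $j\ge3$. It is therefore enough to show that
\begin{equation}\label{third}
 n_3^2\le4|\Omega|+36\,n_4^2 .
\end{equation}
Let $r=n_1+n_2+n_3$, so that $|r|\le3|n_4|$. If $|n_3|\le2|r|$, then \eqref{third} holds. Assume that $|n_3|>2|r|$. Two of the signs $\eps_1,\eps_2,\eps_3$ agree. Call $a,b$ the corresponding integers and $c=r-a-b$ the third one. Then $|a-r|$ and $|b-r|$ are at least $|n_3|/2$. Whatever the sign attached to $c$,
\[
 |\Omega|+3n_4^2\ge|a^2+b^2-c^2|=\big|2(a-r)(b-r)-r^2\big|\ge\frac{n_3^2}2-\frac{n_3^2}4 ,
\]
and \eqref{third} follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop main}}
It suffices to treat, for each permutation $\pi$ of $\{1,\dots,6\}$, the part of the sum where $|k_{\pi(1)}|\ge\dots\ge|k_{\pi(6)}|$. Put
\[
 \eps_j=(-1)^{\pi(j)-1},\qquad n_j=\eps_jk_{\pi(j)},\qquad a_j(n)=\big|f^{(\pi(j))}_{\eps_jn}\big|.
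\]
As $w$ is even, we are in the setting of Lemma~\ref{lem symbol}. Since $\sigma>s-1$ and $|n_4|\le|n_1|\le5|n_2|$, it yields
\begin{align*}
 \frac{|\psi|}{1+|\Omega|}\lesssim\jb{n_1}^{2s-2}\jb{n_4}^2&\le\jb{n_1}^{2\sigma}\jb{n_4}^{2s-2\sigma}\\
 &\lesssim\jb{n_1}^\sigma\jb{n_2}^\sigma\jb{n_3}^{s-\sigma}\jb{n_4}^{s-\sigma}.
\end{align*}
We now drop the ordering. For fixed $n_3,\dots,n_6$, the integer $n_2$ is determined by $n_1$, and we apply Cauchy--Schwarz in $n_1$. Our part of the sum is then at most a constant times
\begin{equation}\label{product}
 \prod_{j=1,2}\norm{\jb n^\sigma a_j}_{\ell^2}\ \prod_{j=3,4}\norm{\jb n^{s-\sigma}a_j}_{\ell^1}\ \prod_{j=5,6}\norm{a_j}_{\ell^1}.
\end{equation}
For any $f\in H^\sigma$, we have $\norm f_{H^\sigma}\le L^{\sigma-1}\norm f_{(L)}$ and $\sum_k|f_k|\lesssim\norm f_{H^1}\le\norm f_{(L)}$. Cauchy--Schwarz also gives
\begin{align*}
 \sum_k\jb k^{s-\sigma}|f_k|
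 &\le\Big(\sum_{|k|\le L}\jb k^{2(s-\sigma-1)}\Big)^{\frac12}\norm f_{H^1}+\Big(\sum_{|k|>L}\jb k^{2(s-2\sigma)}\Big)^{\frac12}\norm f_{H^\sigma}\\
 &\lesssim L^{s-\sigma-\frac12}\norm f_{H^1}+L^{s-2\sigma+\frac12}\norm f_{H^\sigma}=L^{s-\sigma-\frac12}\norm f_{(L)},
\end{align*}
because $2(s-\sigma-1)>-1$ and $2(s-2\sigma)<-1$ by \eqref{sigma}. Thus \eqref{product} is at most a constant times $\prod_j\norm{f^{(j)}}_{(L)}$, multiplied by $L$ to the power
\[
 2(\sigma-1)+2\big(s-\sigma-\tfrac12\big)=2s-3 .
\]
This proves the proposition. \qed

\appendix

\section{Construction and properties of the flows}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop flow}]
Let $r\in\{1,\sigma\}$. The inequality $\jb{k_1-k_2+\dots+k_5}^r\lesssim\sum_j\jb{k_j}^r$, Young's inequality and the bound $\sum_k|f_k|\lesssim\norm f_{H^1}$ give
\[
 \big\lVert f^{(1)}\overline{f^{(2)}}f^{(3)}\overline{f^{(4)}}f^{(5)}\big\rVert_{H^r}\lesssim\sum_j\norm{f^{(j)}}_{H^r}\prod_{l\ne j}\norm{f^{(l)}}_{H^1}.
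\]
The projectors $\Pi_N$ have norm one and converge strongly to the identity, so (i) follows. We also see that $F_N$ is Lipschitz on bounded subsets of $H^\sigma$, uniformly in $N$. By Gr\"onwall's inequality, solutions that are continuous with values in $H^\sigma$ are unique.

\smallskip
\noindent\emph{Local theory.} For each $B>0$ there is $\delta=\delta(B)>0$ such that, for all $N\in\Nb$ and $\norm u_{H^\sigma}\le B$, the map
\[
 \cD_{N,u}v(t)=e^{it\p_x^2}u-i\int_0^te^{i(t-\tau)\p_x^2}F_N(v(\tau))\,d\tau
\]
is a $\frac12$-contraction of the closed ball of radius $2B$ in $X=C([-\delta,\delta];H^\sigma)$. The fixed points $v_{N,u}$ satisfy
\[
 \norm{v_{N',u'}-v_{N,u}}_X\le2\norm{\cD_{N',u'}v_{N,u}-\cD_{N,u}v_{N,u}}_X .
\]
By (i) and dominated convergence, the right-hand side tends to $0$ as $(N',u')\to(N,u)$. So the local solution depends continuously on $(N,u)$.

\smallskip
\noindent\emph{Conservation.} Let $N$ be finite. Then $\Pi_N^\perp u(t)$ solves the linear equation, and $v=\Pi_Nu(t)$ solves the Hamiltonian system $i\p_tv_k=2\,\p H/\p\overline{v_k}$ on $E_N$. This system conserves $H$, and it conserves $\norm v_{L^2}$ since $\int F_N(v)\overline v$ is real. Its flow $\widetilde\Phi_N$ is therefore global, and it preserves the Lebesgue measure by Liouville's theorem. This proves (iv), as well as the conservation of
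\[
 \cC_N(u)=\tfrac12\norm{\Pi_Nu}_{L^2}^2+H(\Pi_Nu)+\tfrac12\norm{\Pi_N^\perp u}_{H^1}^2 .
\]
The function $(N,u)\mapsto\cC_N(u)$ is continuous on $\Nb\times H^\sigma$. Letting $N\to\infty$ in the local theory, we find that $\cC$ is locally constant, hence constant, along any solution of \eqref{NLS} in $H^\sigma$.

\smallskip
\noindent\emph{Global bounds.} Since $\frac12\norm u_{H^1}^2\le\cC_N(u)\lesssim(1+\norm u_{H^1})^6$, the first bound in (iii) holds as long as the solution exists. The second follows from Duhamel's formula, (i) and Gr\"onwall's inequality. For data in a bounded subset of $H^\sigma$, any bounded time interval is then covered by finitely many steps of the local theory, with a step independent of $N$. This gives global existence and the joint continuity in (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{B94}
J.~Bourgain, \emph{Periodic nonlinear Schr\"odinger equation and invariant measures}, Comm. Math. Phys. 166 (1994), 1--26.

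\bibitem{B04}
J.~Bourgain, \emph{A remark on normal forms and the ``$I$-method'' for periodic NLS}, J. Anal. Math. 94 (2004), 125--157.

\bibitem{CKO}
J.~Colliander, S.~Kwon and T.~Oh, \emph{A remark on normal forms and the ``upside-down'' $I$-method for periodic NLS: growth of higher Sobolev norms}, J. Anal. Math. 118 (2012), 55--82.

\bibitem{DT}
A.~Debussche and Y.~Tsutsumi, \emph{Quasi-invariance of Gaussian measures transported by the cubic NLS with third-order dispersion on $\T$}, J. Funct. Anal. 281 (2021), Paper No. 109032.

\bibitem{K1}
A.~Knezevitch, \emph{Transport of low regularity Gaussian measures for the 1d quintic nonlinear Schr\"odinger equation}, NoDEA Nonlinear Differential Equations Appl. 32 (2025). Statement numbers refer to arXiv:2406.07116.

\bibitem{K2}
A.~Knezevitch, \emph{Qualitative quasi-invariance of low regularity Gaussian measures for the 1d quintic nonlinear Schr\"odinger equation}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire, doi:10.4171/aihpc/168; arXiv:2502.17094.

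\bibitem{K3}
A.~Knezevitch, \emph{Quantitative quasi-invariance of Gaussian measures below the energy level for the 1D generalized nonlinear Schr\"odinger equation and application to global well-posedness}, arXiv:2506.12582.

\bibitem{PTV1}
F.~Planchon, N.~Tzvetkov and N.~Visciglia, \emph{Transport of Gaussian measures by the flow of the nonlinear Schr\"odinger equation}, Math. Ann. 378 (2020), 389--423.

\bibitem{PTV2}
F.~Planchon, N.~Tzvetkov and N.~Visciglia, \emph{Modified energies for the periodic generalized KdV equation and applications}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 40 (2023), 863--917.

\bibitem{ST}
C.~Sun and N.~Tzvetkov, \emph{Quasi-invariance of Gaussian measures for the 3d energy critical nonlinear Schr\"odinger equation}, arXiv:2308.12758.

\bibitem{Tz}
N.~Tzvetkov, \emph{Quasiinvariant Gaussian measures for one-dimensional Hamiltonian partial differential equations}, Forum Math. Sigma 3 (2015), Paper No. e28.

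\end{thebibliography}

\end{document}
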